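\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=230mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\mathbb E}
\newcommand{\te}{\widehat\otimes_{\eps}}
\newcommand{\tp}{\widehat\otimes_{\pi}}
\newcommand{\ta}{\widehat\otimes_{\alpha}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
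\title{Tensor Factors that Preserve the Daugavet Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04, 46B28; Secondary 46B20}
\keywords{Daugavet property, injective tensor product, projective tensor product, $L$-summand, cotype}

\begin{document}
\begin{abstract}
We characterize the Banach spaces $Z$ whose injective, or projective, tensor
product with every Daugavet space has the Daugavet property. If $Z$ is itself a
Daugavet space, this happens only when the product of $Z$ with every nonzero
Banach space has the property. We also construct one separable Daugavet space
$U$ such that $L_1[0,1]\te U$ and $C[0,1]\tp U$ fail the Daugavet property, and
such that both tensor squares of $U$ carry rank-one operators $T$ of norm one
with $\norm{\id+T}$ arbitrarily close to $1$. This bound is optimal. All results
hold for real and for complex scalars.
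\end{abstract}
\maketitle

\section{Introduction}

The scalar field $\K$ is either $\mathbb R$ or $\mathbb C$. A nonzero Banach
space $X$ has the \emph{Daugavet property}, or is a \emph{Daugavet space}, when
\[
 \norm{\id+T}=1+\norm T
\]
holds for all operators $T$ of rank one on $X$. We use the following form of the
property, which comes from \cite{KSSW} for slices and from \cite{Shvidkoy} for
weakly open sets.

\begin{theorem}\label{thm:criterion}
For a nonzero Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a Daugavet space.
\item For all $u\in S_X$ and $\eta>0$, the set
$\{w\in B_X:\norm{u+w}>2-\eta\}$ is weakly dense in $B_X$.
\item For all $u\in S_{X^*}$ and $\eta>0$, the set
$\{w\in B_{X^*}:\norm{u+w}>2-\eta\}$ is weak-star dense in $B_{X^*}$.
\end{enumerate}
\end{theorem}

In a Daugavet space all slices of $B_X$ and all weak-star slices of $B_{X^*}$
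have diameter two. The property is stable under $c_0$-sums and $\ell_1$-sums,
and it passes to nonzero $M$-summands and $L$-summands; see \cite{KSSW}.

Werner \cite[Section~6]{Werner} asked whether the injective and projective
tensor products inherit the property from one or from both factors. One factor
is not enough: there are finite-dimensional spaces $E$ for which $L_1\te E$ and
$L_\infty\tp E^*$ fail it. This is due to Kadets, Kalton and Werner \cite{KKW}
for complex scalars and to Langemets, Lima and Rueda Zoca \cite{LLR} for real
scalars. Positive results for two factors were proved for $L_1$-spaces and
$L_1$-preduals in \cite{RTV}, and under the weak operator Daugavet property of
both factors, or of both duals, in \cite{MRZ,RZ}. Recently Hamad
\cite[Theorem~1.2]{Hamad} showed that two factors are not enough either. He
built separable real Daugavet spaces $X$ and $Y$ such that each of $X\te X$ and
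$Y\tp Y$ carries a rank-one operator with $\norm T=1$ and
$\norm{\id+T}\le199/100$.

Our first theorem uses a single space for both norms, gives the best possible
constant, and allows one factor to be classical.

\begin{theorem}\label{thm:U}
There is a separable Daugavet space $U$ with the following properties.
\begin{enumerate}
\item For every $\delta>0$, each of $U\te U$ and $U\tp U$ carries a rank-one
operator $T$ with
\[
 \norm T=1,\qquad\norm{\id+T}\le1+\delta.
\]
\item Let $Z$ be infinite-dimensional. If $Z$ has finite cotype, then $Z\te U$
fails the Daugavet property. If $Z^*$ has finite cotype, then $Z\tp U$ fails it.
In particular, $L_1[0,1]\te U$ and $C[0,1]\tp U$ are not Daugavet spaces.
\item No injective or projective tensor power of $U$ of order at least two is a
Daugavet space.
\end{enumerate}
\end{theorem}

The bound in (1) is optimal because $\id+T$ fixes the kernel of $T$. By (2), the
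hypotheses in \cite{RTV,MRZ,RZ} cannot be weakened to the Daugavet property in
even one of the two factors. Hamad also obtains a strongly exposed point of
$B_{X\te X}$ and a weak-star strongly exposed point of $B_{(Y\tp Y)^*}$; we make
no such claim for $U$.

Part (2) reflects a general fact: the two versions of Werner's question are the
same question.

\begin{theorem}\label{thm:same}
Let $Z$ be a Daugavet space and $\alpha\in\{\eps,\pi\}$. Then $Z\ta X$ is a
Daugavet space for every Daugavet space $X$ if and only if $Z\ta E$ is a
Daugavet space for every nonzero Banach space $E$.
\end{theorem}

To describe all such factors, Daugavet or not, we need some notation. Once
$\alpha$ is fixed, put, for any Banach space $X$,
\[
 (M_X,N_X)=(X^*,X)\quad\text{if }\alpha=\eps,\qquad
 (M_X,N_X)=(X,X^*)\quad\text{if }\alpha=\pi.
\]
Thus $N_X\subset M_X^*$, and Theorem~\ref{thm:criterion} is in both cases a
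statement about $B_{N_X}$ with the topology $\sigma(N_X,M_X)$. We regard the
elements of $N_{Z\ta X}$ as bilinear forms on $M_Z\times M_X$, or as operators
$M_X\to N_Z$. This identification is isometric, and for $\alpha=\pi$ all bounded
forms occur \cite{Ryan}. We abbreviate $M=M_Z$ and $N=N_Z$. A \emph{slice} of
$B_M$ always means a set
\[
 S(\nu,\delta)=\{m\in B_M:\re\ip\nu m>1-\delta\},\qquad \nu\in S_N,\quad 0<\delta<1.
\]

\begin{definition}
An \emph{atom} is a unit vector of $M$ that spans an $L$-summand. It is
\emph{exposed} if an element of $N$ strongly exposes it in $B_M$.

Let $F$ be a subspace of $M^*$. A slice $S$ is \emph{$F$-diffuse} if there are
nets of contractions $T_\lambda:F\oplus_\infty\K\to M^*$ and of points
$m_\lambda\in S$ such that
\[
 T_\lambda(f,t)\to f\ \text{ weak-star for all }(f,t),\qquad
 \ip{T_\lambda(0,1)}{m_\lambda}\to1.
\]
It is \emph{locally diffuse} if it is $F$-diffuse for every finite-dimensional
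$F$. The word \emph{diffuse} means locally diffuse when $\alpha=\eps$, and
$M^*$-diffuse when $\alpha=\pi$.
\end{definition}

The model for $T_\lambda$ is $(f,t)\mapsto(1-\varphi)f+t\varphi$, where
$\varphi$ is a bump function with small support.

\begin{theorem}\label{thm:char}
Let $Z$ be a nonzero Banach space and $\alpha\in\{\eps,\pi\}$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $Z\ta X$ is a Daugavet space for every Daugavet space $X$.
\item[(b)] Every slice of $B_M$ is diffuse or contains an atom.
\end{enumerate}
If $\alpha=\eps$, or if $Z$ has the metric approximation property, they are also
equivalent to
\begin{enumerate}
\item[(c)] $Z\ta U$ is a Daugavet space.
\end{enumerate}
Moreover, $Z\ta E$ is a Daugavet space for every nonzero Banach space $E$ if and
only if every slice of $B_M$ is diffuse.
\end{theorem}

We do not know whether (c) implies (a) for $\alpha=\pi$ without the
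approximation property. It does if $U$ is replaced by a larger, nonseparable
space; see Remark~\ref{rem:MAP}.

Several ideas are borrowed. The norming representations of Section~3 abstract
\cite[Lemma~4.1]{Hamad}, and testing tensors with a normalized trace is also
taken from \cite{Hamad}. Our spaces are given by explicit formulas instead of
his induction, and their Daugavet property is proved by the usual bump function
argument, as in \cite[Proposition~4.1]{KKW}. Uniform convexity is used in
Lemma~\ref{lem:test} much as in \cite{LLR,RZoct}. The paper \cite{RZoct}
characterizes the spaces $Z$ for which $L(E,Z)$ is octahedral for all $E$, and
is the closest precedent for the last assertion of Theorem~\ref{thm:char}.

Section~2 proves a finite-dimensional estimate by means of a random graph.
Section~3 constructs $U$, and Section~4 treats its tensor squares. Section~5
contains a lemma on $L$-summands. Sections~6 and~7 prove the two directions of
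the characterization, and Section~8 collects the consequences.

\section{A finite-dimensional estimate}

The first lemma combines the familiar extension property of random graphs with a
random choice of vectors.

\begin{lemma}\label{lem:graph}
Let $d\in\mathbb N$ and $\eta>0$. For all large $n$ there are a finite graph and
unit vectors $g_v\in\mathbb R^n$, indexed by its vertices, such that
$|\ip{g_v}{g_{v'}}|\le\eta$ for $v\ne v'$ and the following holds. Let $A,B$ be
disjoint sets of at most $d$ vertices each. Then the set $V(A,B)$ of vertices
outside $A\cup B$ that are adjacent to all of $A$ and to none of $B$ is
nonempty, and the average $\av_v$ over $V(A,B)$ satisfies
\begin{equation}\label{eq:isotropic}
 \norm{\av_vg_v}_2\le\eta,\qquad
 \sum_{i,j=1}^n\Bigl|\av_v\bigl(g_v(i)g_v(j)\bigr)-\frac{\delta_{ij}}n\Bigr|\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
Take $n^4$ vertices and include each edge independently with probability $1/2$.
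The vertices outside $A\cup B$ fall into $V(A,B)$ independently, with
probability at least $4^{-d}$. By Hoeffding's inequality \cite{Hoeffding}, the
event $|V(A,B)|<n^3$ has probability exponentially small in $n$. There are only
polynomially many pairs $(A,B)$, so we may fix a graph with $|V(A,B)|\ge n^3$
for all of them.

Let the numbers $\sqrt n\,g_v(i)$ be independent random signs. An average of $l$
independent signs exceeds $t$ in modulus with probability at most $2e^{-lt^2/2}$.
Hence each of the inequalities
\[
 |\ip{g_v}{g_{v'}}|\le\eta\ \ (v\ne v'),\qquad
 |\sqrt n\,\av_vg_v(i)|\le\frac\eta n,\qquad
 |n\,\av_v(g_v(i)g_v(j))|\le\frac\eta n\ \ (i\ne j)
\]
fails with probability at most $2e^{-n\eta^2/2}$. Their number is polynomial in
$n$, so for large $n$ they can hold simultaneously. Since $g_v(i)^2=1/n$, they
imply \eqref{eq:isotropic}.
\end{proof}

\begin{lemma}\label{lem:trace}
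Let $\Omega$ be a compact Hausdorff space, $b$ a bounded bilinear form on
$C(\Omega)\times\ell_2^n$, and $k:\ell_2^n\to C(\Omega)$ linear. Then
\[
 \Bigl|\sum_{i=1}^nb(ke_i,e_i)\Bigr|\le2\sqrt n\,\norm b\,\norm k.
\]
\end{lemma}

\begin{proof}
Represent the functionals $b(\cdot,e_i)$ by densities $\psi_i$ with respect to
one positive Radon measure $\mu$. We have $\sum_i|ke_i(\omega)|^2\le\norm k^2$
for all $\omega$. By the inequalities of Cauchy--Schwarz and Khintchine, with
random signs $\epsilon_i$, the left side is at most
\[
 \norm k\int\Bigl(\sum_i|\psi_i|^2\Bigr)^{1/2}d\mu
 \le2\norm k\,\av\int\Bigl|\sum_i\epsilon_i\psi_i\Bigr|\,d\mu
 \le2\norm k\,\norm b\sqrt n.\qedhere
\]
\end{proof}

Let $e_0,\dots,e_n$ be the standard basis of $\K^{n+1}$, and put
$\beta(f,f')=\sum_{i=0}^nf_if'_i$.

\begin{proposition}\label{prop:estimate}
Let $0<\delta\le1/10$. There are $n\in\mathbb N$ and normed spaces $F_1,F_2$,
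both equal to $\K^{n+1}$ as vector spaces, with the following property. For
$l=1,2$, let $\Omega_l$ be compact Hausdorff, $H_l$ a Banach space and
$k_l:F_l\to C(\Omega_l)$ a contraction. Put
\[
 G_l=F_l\oplus_\infty C(\Omega_l)\oplus_\infty H_l,\qquad J_lf=(f,k_lf,0).
\]
If $W$ is a bilinear form on $G_1\times G_2$ with $\norm W\le1$, and
$\tau=\frac1n\sum_{i=1}^nW(J_1e_i,J_2e_i)$, then
\begin{equation}\label{eq:estimate}
 |W(x,y)-\tau\beta(x_1,y_1)|\le1+4\delta\qquad(x\in B_{G_1},\ y\in B_{G_2}),
\end{equation}
where $x_1\in F_1$ and $y_1\in F_2$ are the first components of $x$ and $y$.
\end{proposition}

\begin{proof}
Put $\theta=1-\delta$, so that $\theta^{-2}\le1+3\delta$. Choose $d$ with
$\theta^d\le\delta$, and put $r=\delta/(d+1)$. Apply Lemma~\ref{lem:graph} with a
small $\eta$ and a large $n$, placing the $g_v$ in the span of $e_1,\dots,e_n$.
Below, $o(1)$ denotes a quantity bounded in modulus by $C(\eta+n^{-1/2})$, where
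$C$ depends only on $\delta$.

For a clique $A$ and an independent set $B$, each possibly empty and of size at
most $d$, put
\[
 a_A=e_0+\sum_{v\in A}g_v,\qquad b_B=e_0-\sum_{v\in B}g_v.
\]
Then
\begin{equation}\label{eq:pairing}
 \beta(a_A,b_B)=1-|A\cap B|+o(1),\qquad|A\cap B|\le1,
\end{equation}
because a clique and an independent set share at most one vertex. Let $B_{F_1}$
be the absolutely convex hull of the Euclidean ball of radius $r$ and the
vectors $\theta^{|A|}a_A$. Define $B_{F_2}$ in the same way from the vectors
$\theta^{|B|}b_B$. Thus
\[
 \frac{\norm f_2}{d+1}\le\norm f_{F_l}\le\frac{\norm f_2}r.
\]
We identify $F_l$ with the first summand of $G_l$. The difference
$W(J_1e_i,J_2e_i)-W(e_i,e_i)$ equals
$W((0,k_1e_i,0),J_2e_i)+W(e_i,(0,k_2e_i,0))$. Two applications of
Lemma~\ref{lem:trace} therefore give
\begin{equation}\label{eq:tau}
 \Bigl|\tau-\frac1n\sum_{i=1}^nW(e_i,e_i)\Bigr|\le\frac4{r^2\sqrt n}=o(1).
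\end{equation}

The expression inside the modulus in \eqref{eq:estimate} is bilinear in $(x,y)$.
So we may assume that $x_1$ and $y_1$ are among the vectors generating the two
unit balls.

Suppose first that $x_1=\theta^{|A|}a_A$ and $y_1=\theta^{|B|}b_B$, where $A,B$
are disjoint and have fewer than $d$ elements. For $v\in V(A,B)$, the set
$A\cup\{v\}$ is a clique and $B\cup\{v\}$ is independent. Hence
$x+\theta^{|A|}g_v$ and $y-\theta^{|B|}g_v$ have norm at most $1/\theta$, and
\[
 \bigl|\av_vW\bigl(x+\theta^{|A|}g_v,\ y-\theta^{|B|}g_v\bigr)\bigr|\le\theta^{-2}.
\]
Expand the left side. By \eqref{eq:isotropic}, the two terms that are linear in
$g_v$ have modulus at most $\eta/r$. By \eqref{eq:isotropic} and \eqref{eq:tau},
$\av_vW(g_v,g_v)=\tau+o(1)$. Therefore
\begin{equation}\label{eq:split}
 |W(x,y)-\theta^{|A|+|B|}\tau|\le1+3\delta+o(1).
\end{equation}
The case $A=B=\varnothing$ shows that $|\tau|\le3$ once $\eta$ is small and $n$
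is large. By \eqref{eq:pairing}, we may then replace $\theta^{|A|+|B|}$ in
\eqref{eq:split} by $\beta(x_1,y_1)$.

In all other cases $|\beta(x_1,y_1)|\le\delta+o(1)$. Indeed, if $x_1$ or $y_1$
lies in the Euclidean ball of radius $r$, this follows from $r(d+1)=\delta$. If
$A$ meets $B$, or if one of them has $d$ elements, it follows from
\eqref{eq:pairing} and $\theta^d\le\delta$. Since $|\tau|\le3$, the left side of
\eqref{eq:estimate} is again at most $1+3\delta+o(1)$. It remains to choose
$\eta$ and $n$ so that the error terms are at most $\delta$.
\end{proof}

\section{Daugavet spaces with norming representations}

\begin{definition}
Let $F$ be a Banach space, of finite dimension if $\alpha=\eps$. We call $X$
\emph{$\alpha$-represented over $F$} if there are a space
$G=F\oplus_\infty C(\Omega)\oplus_\infty H$, with $\Omega$ compact Hausdorff and
$H$ a Banach space (possibly zero), and contractions
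\[
 k:F\to C(\Omega),\qquad\iota:F\to M_X,\qquad\rho:M_X\to F,\qquad Q_\gamma:G\to M_X,
\]
with $\gamma$ ranging over a nonempty set, such that $f^*\circ\rho\in N_X$ for
all $f^*\in F^*$, and
\begin{gather}
 \rho Q_\gamma(f,s,h)=f,\qquad Q_\gamma(f,kf,0)=\iota f,\label{eq:R1}\\
 \norm v=\sup_\gamma\norm{v\circ Q_\gamma}\qquad(v\in N_X).\label{eq:R2}
\end{gather}
\end{definition}

Note that $\rho\iota=\id_F$. For the injective case, let $F\ne\{0\}$ be
finite-dimensional and let $(f_i^*)$ be a dense sequence in $B_{F^*}$. Define
$R:F^*\oplus_1\ell_1\to F^*$ by $R(f^*,b)=f^*+\sum_ib_if_i^*$, and put
\[
 X(F)=\{x\in C([0,1],F^*\oplus_1\ell_1):R\circ x\text{ is constant}\}.
\]

\begin{proposition}\label{prop:X}
$X(F)$ is a separable Daugavet space and is $\eps$-represented over $F$.
\end{proposition}

\begin{proof}
Take $C(\Omega)=\ell_\infty$, $H=\{0\}$ and $kf=(f_i^*(f))_i$. For $t\in[0,1]$
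let $Q_t$ be the adjoint of $x\mapsto x(t)$. Let $\iota$ be the adjoint of
$x\mapsto Rx(0)$, and let $\rho$ be the adjoint of the map sending $f^*$ to the
constant function $(f^*,0)$. Then \eqref{eq:R1} and \eqref{eq:R2} are immediate.

Let $x,y\in X(F)$ with $\norm x<1=\norm y$, and let $\eta>0$. Choose disjointly
supported continuous functions $\varphi_j:[0,1]\to[0,1]$, $j\in\mathbb N$, and
points $t_j$ with $\varphi_j(t_j)=1$ and $\norm{y(t_j)}>1-\eta/2$.

Every tail of $(f_i^*)$ is dense in $B_{F^*}$. So the restriction of $R$ to the
corresponding tail of $\ell_1$ maps the open unit ball onto the open unit ball
of $F^*$, and it has a nonzero kernel. Hence there are $b_j\in S_{\ell_1}$ with
$R(0,b_j)=Rx(0)$, supported so far out that $\norm{y(t_j)+(0,b_j)}>2-\eta$. The
functions
\[
 x_j=(1-\varphi_j)x+\varphi_j\cdot(0,b_j)
\]
belong to $B_{X(F)}$ and satisfy $\norm{y+x_j}>2-\eta$. The differences $x_j-x$
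are bounded and disjointly supported, hence weakly null.
Theorem~\ref{thm:criterion}(2) applies.
\end{proof}

For the projective case, let $F$ be any Banach space. Put
\[
 \Omega=(B_{F^*},w^*)\times[0,1],\quad(kf)(f^*,t)=f^*(f),\quad
 G=F\oplus_\infty C(\Omega),\quad Jf=(f,kf).
\]
For a nondegenerate interval $I\subset[0,1]$ let $\chi_I=\mathbf 1_I/|I|$. Let
$\Lambda$ be the closed span in $L_1([0,1],G)$ of all functions $(\chi_I-1)Jf$,
and put
\[
 Y(F)=L_1([0,1],G)/\Lambda.
\]

\begin{proposition}\label{prop:Y}
$Y(F)$ is a Daugavet space and is $\pi$-represented over $F$, with $H=\{0\}$. It
is separable if $F$ is.
\end{proposition}

\begin{proof}
For $v\in L_1([0,1],G)^*$ define $v_I\in G^*$ by $v_I(g)=v(\chi_Ig)$. Step
functions are dense, so $\norm v=\sup_I\norm{v_I}$. Moreover, $v$ belongs to
$Y(F)^*=\Lambda^\perp$ exactly when $v_I\circ J$ does not depend on $I$. Put
$Q_Ig=\chi_Ig+\Lambda$ and $\iota f=Jf+\Lambda$, and let $\rho(y+\Lambda)$ be the
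integral of the $F$-component of $y$. These maps satisfy \eqref{eq:R1} and
\eqref{eq:R2}. If $F$ is separable, then $\Omega$ is metrizable and $Y(F)$ is
separable.

Let $u\in S_{Y(F)^*}$, $v\in B_{Y(F)^*}$ and $\eta>0$. Each $u_I$ is the mean of
the functionals belonging to the two halves of $I$. So there are arbitrarily
short intervals $I$ with $\norm{u_I}>1-\eta$. Fix one, and put
$f^*=v_I\circ J\in B_{F^*}$. Write $G^*=F^*\oplus_1C(\Omega)^*$, and choose
$t\in[0,1]$ so that the second component of $u_I$ gives no mass to the point
$(f^*,t)$. The functional $\psi(f,s)=s(f^*,t)$ on $G$ then satisfies
\[
 \norm\psi=1,\qquad\psi\circ J=f^*,\qquad\norm{u_I+\psi}=\norm{u_I}+1.
\]
Define
\[
 w(y)=v\bigl(y\mathbf 1_{[0,1]\setminus I}\bigr)+\int_I\psi(y(t'))\,dt'.
\]
Then $\norm w\le1$, and $w_{I'}\circ J=f^*$ for every interval $I'$. Thus
$w\in B_{Y(F)^*}$. Also $\norm{u+w}\ge\norm{u_I+\psi}>2-\eta$, while
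$|w(y)-v(y)|\le2\int_I\norm{y(t')}\,dt'$ tends to zero with $|I|$.
Theorem~\ref{thm:criterion}(3) applies.
\end{proof}

Fix a countable family $\mathcal S$ of nonzero finite-dimensional spaces which
\begin{itemize}
\item is dense in the Banach--Mazur compactum of each dimension,
\item contains the spaces $F_1,F_2$ of Proposition~\ref{prop:estimate} for
$\delta=1/10,1/11,\dots$, and
\item is closed under $F\mapsto F\oplus_q\K$ for $q=2,3,\dots$.
\end{itemize}
The space of Theorem~\ref{thm:U} is
\[
 U=\Bigl(\bigoplus_{F\in\mathcal S}\bigl(X(F)\oplus_\infty Y(F)\bigr)\Bigr)_{c_0}.
\]
It is a separable Daugavet space. For each $F\in\mathcal S$ we record two facts.
\begin{enumerate}
\item[(U1)] $Z\te X(F)$ is an $M$-summand of $Z\te U$ for every $Z$.
\item[(U2)] $U$ is $\pi$-represented over $F$.
\end{enumerate}
The first holds because injective tensor products distribute over finite
$\ell_\infty$-sums. For the second, write $U=Y(F)\oplus_\infty H$ and use the
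maps $(f,s,h)\mapsto(Q_I(f,s),h)$.

\section{The tensor squares}

\begin{proof}[Proof of Theorem~\ref{thm:U}(1)]
Let $1/\delta\ge10$ be an integer, and let $F_1,F_2\in\mathcal S$ come from
Proposition~\ref{prop:estimate}. Take $X_l=X(F_l)$ if $\alpha=\eps$, and
$X_1=X_2=U$ if $\alpha=\pi$. In both cases $X_l$ is $\alpha$-represented over
$F_l$, with maps $\iota_l,\rho_l,Q^l_\gamma$. On $N_{X_1\ta X_2}$ define
\[
 \Pi w=\Phi(w)u,\qquad
 \Phi(w)=\frac1n\sum_{i=1}^nw(\iota_1e_i,\iota_2e_i),\qquad
 u(m_1,m_2)=\beta(\rho_1m_1,\rho_2m_2).
\]
Since $\Phi(u)=1$, the operator $\Pi$ is a rank-one projection.

Let $\norm w\le1$ and put $W(x,y)=w(Q^1_\gamma x,Q^2_{\gamma'}y)$. By
\eqref{eq:R1}, the number $\tau$ attached to $W$ in
Proposition~\ref{prop:estimate} is $\Phi(w)$, and
\[
 (w-\Pi w)(Q^1_\gamma x,Q^2_{\gamma'}y)=W(x,y)-\tau\beta(x_1,y_1).
\]
Apply \eqref{eq:estimate}, and then \eqref{eq:R2} in each variable. This gives
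$\norm{\id-\Pi}\le1+4\delta$.

For $\alpha=\eps$, the space $X_1\te X_2$ is an $M$-summand of $U\te U$, and we
extend $\Pi$ by zero on the complementary summand. For $\alpha=\pi$, the
operator $\Pi$ is the adjoint of a projection on $U\tp U$, because $\Phi$ is
evaluation at a tensor. In both cases we obtain a rank-one projection $\Pi_0$ on
$U\ta U$ with $\norm{\id-\Pi_0}\le1+4\delta$. Put $T=-\Pi_0/\norm{\Pi_0}$. As
$\norm{\Pi_0}\ge1$, the operator $\id+T$ is a convex combination of $\id$ and
$\id-\Pi_0$, so its norm is at most $1+4\delta$. Finally, $\delta$ can be taken
arbitrarily small.
\end{proof}

\section{The \texorpdfstring{$L_1$}{L1}-part of a Banach space}

From now on $Z\ne\{0\}$ and $\alpha$ are fixed. We need the following classical
facts.
\begin{itemize}
\item Any two $L$-projections on $M$ commute, and their product is an
$L$-projection. Every $M$-projection on $M^*$ is the adjoint of an
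$L$-projection on $M$ \cite[Section~I.1]{HWW}.
\item The spaces $C(\Omega)^{**}$ are $1$-injective, and a Banach space with
$1$-injective dual is isometric to an $L_1$-space. See \cite{Lacey} for both
scalar fields.
\item If $E$ is finite-dimensional, then $L(E,Z)^{**}=L(E,Z^{**})$ \cite{Dean}.
Hence every contraction $E\to Z^{**}$ is a pointwise weak-star limit of
contractions $E\to Z$. We refer to this as \emph{local reflexivity}.
\end{itemize}

Choose a maximal family of nonzero $L$-projections on $M$, with pairwise
products zero, whose ranges are isometric to $L_1$-spaces. Its strong sum is an
$L$-projection. This yields a decomposition
\begin{equation}\label{eq:decomp}
 M=L\oplus_1M_0,\qquad L=L_1(\mu),
\end{equation}
in which no nonzero $L$-summand of $M_0$ is an $L_1$-space. Either summand may be
zero. We may take $\mu$ to be a direct sum of finite measures, so that
$L^*=L_\infty(\mu)$. Let $P$ be the $L$-projection onto $M_0$, and regard $M^*$
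as a subspace of $\mathcal A=\ell_\infty(B_M)$.

The next proof adapts the standard argument showing that the extreme points of
the positive unit ball of a commutative operator algebra are idempotent.

\begin{lemma}\label{lem:summand}
Let $\Gamma:\mathcal A\to M^*$ be linear, and suppose that
\begin{equation}\label{eq:Gamma}
 \norm{\Gamma s+f-\Gamma f}\le\max\{\norm s,\norm f\}\qquad(s\in\mathcal A,\ f\in M^*).
\end{equation}
Then $P^*\Gamma=0$.
\end{lemma}

\begin{proof}
The operators satisfying \eqref{eq:Gamma} are contractions. They form a convex
set $\mathcal C$, which is compact for pointwise weak-star convergence. The
condition $P^*\Gamma=0$ is convex and closed in this topology. By the
Krein--Milman theorem, we may assume that $\Gamma$ is an extreme point of
$\mathcal C$.

Given $s$ and $f$, put $s'=\Gamma s+f-\Gamma f\in M^*$. Then
\begin{align*}
 \Gamma^2s+f-\Gamma^2f&=\Gamma s'+f-\Gamma f,\\
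 (2\Gamma-\Gamma^2)s+f-(2\Gamma-\Gamma^2)f&=\Gamma s+s'-\Gamma s'.
\end{align*}
By \eqref{eq:Gamma}, both $\Gamma^2$ and $2\Gamma-\Gamma^2$ lie in $\mathcal C$.
Their midpoint is $\Gamma$, so $\Gamma^2=\Gamma$.

Now \eqref{eq:Gamma} shows that $\Gamma|_{M^*}$ is an $M$-projection. It is
therefore the adjoint of an $L$-projection $P_1$, which commutes with $P$. It
follows that $P^*\Gamma$ is a contractive projection of $\mathcal A$ onto
$P^*P_1^*M^*$. This range is $1$-injective, and it is the dual of the
$L$-summand $P_1PM$ of $M_0$. Hence $P_1PM$ is an $L_1$-space, and so it is zero.
\end{proof}

\section{Necessity of the slice condition}

Call a closed subspace $F\subset M^*$ \emph{admissible} if one of the following
holds.
\begin{enumerate}
\item[(i)] $F$ is finite-dimensional and $Z\ta U$ is a Daugavet space.
\item[(ii)] $\alpha=\pi$, and $Z\tp Y(F\oplus_q\K)$ is a Daugavet space for
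$q=2,3,\dots$.
\end{enumerate}

\begin{lemma}\label{lem:test}
Let $F\ne\{0\}$ be admissible, $\nu\in S_N$ and $0<\eta<1$. Let
$\mathsf A\subset B_F$ and $\mathsf B\subset B_M$ be finite. Then there are a
Banach space $\mathcal B$, a point $b\in B_{\mathcal B}$, and contractions
$\kappa:\mathcal A\to\mathcal B$ and $T:F\oplus_\infty\mathcal B\to M^*$ such that
\begin{equation}\label{eq:test}
 \norm{\nu+T(0,b)}>2-\eta,\qquad
 |\ip{T(f,\kappa f)-f}m|<\eta\quad(f\in\mathsf A,\ m\in\mathsf B).
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer $q\ge2$ with $c=2^{-1/q}>1-\eta/4$. Next choose a space $F'$
and contractions $\sigma_1:F\to F'$ and $\sigma_2:F'\to N$ with
\[
 |\ip{\sigma_2\sigma_1f-f}m|<\eta/4\qquad(f\in\mathsf A,\ m\in\mathsf B).
\]
In case (ii) take $F'=F$ and the inclusions. In case (i) take $F'\in\mathcal S$
close to $F$, and use local reflexivity if $\alpha=\eps$. By
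Propositions~\ref{prop:X} and~\ref{prop:Y} and by (U1) and (U2), there is a space
$X$ which is $\alpha$-represented over $F'\oplus_q\K$ and for which $Z\ta X$ is a
Daugavet space.

Write $\rho=(\rho',\rho'')$ for the two components of $\rho$. The operators
\[
 w_0=\sigma_2\rho',\qquad u=\rho''(\cdot)\,\nu
\]
from $M_X$ to $N$ belong to $N_{Z\ta X}$, and $\norm{w_0}\le1=\norm u$. Choose
$0<\zeta<\eta/4$ with $(1-(1-\zeta)^q)^{1/q}<\eta/4$. Theorem~\ref{thm:criterion}
provides $w$ in the unit ball of $N_{Z\ta X}$ with $\norm{u+w}>2-\zeta$ and
\[
 |\ip{(w-w_0)\iota(\sigma_1f,0)}m|<\eta/4\qquad(f\in\mathsf A,\ m\in\mathsf B).
\]
By \eqref{eq:R2} and \eqref{eq:R1}, there are $\gamma$ and
$g=((f',t),s,h)\in B_G$ with
\[
 \norm{t\nu+wQ_\gamma g}>2-\zeta.
\]
After rotating $g$ we may assume $t\ge0$. Then $t>1-\zeta$. Since
$\norm{f'}^q+t^q\le1$, it follows that $\norm{f'}<\eta/4$.

Put $\mathcal B_0=\K\oplus_\infty C(\Omega)\oplus_\infty\K$ and $b=(t,s,1)$, and
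define
\[
 T\bigl(f,(t',s',t'')\bigr)=c\,wQ_\gamma\bigl((\sigma_1f,t'),s',t''h\bigr),\qquad
 \kappa f=\bigl(0,k(\sigma_1f,0),0\bigr).
\]
These are contractions on $F\oplus_\infty\mathcal B_0$ and on $F$. By
\eqref{eq:R1}, we have $T(f,\kappa f)=c\,w\iota(\sigma_1f,0)$ and
$w_0\iota(\sigma_1f,0)=\sigma_2\sigma_1f$. This gives the second inequality in
\eqref{eq:test}. The first follows from
\[
 \norm{\nu+T(0,b)}\ge\norm{t\nu+wQ_\gamma g}-(1-t)-\norm{f'}-(1-c)>2-\eta.
\]

Finally put $\mathcal B=\mathcal B_0^{**}$. Extend $T$ to
$F\oplus_\infty\mathcal B$ by composing $T^{**}$ with the canonical projection
$M^{***}\to M^*$. Since $\mathcal B_0$ is a space of continuous functions on a
compact space, $\mathcal B$ is $1$-injective. So $\kappa$ extends from $F$ to a
contraction $\mathcal A\to\mathcal B$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\mathcal E$ be an upward directed family of admissible subspaces with union
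$M^*$. Then every slice of $B_M$ which contains no exposed atom is $F$-diffuse
for all $F\in\mathcal E$.
\end{proposition}

\begin{proof}
We use the decomposition \eqref{eq:decomp}.

\emph{Step 1. If $\nu\in S_N$ and $\norm{\nu|_L}<1$, then every slice
$S(\nu,\delta)$ is $F$-diffuse for all $F\in\mathcal E$.}
Apply Lemma~\ref{lem:test} along the directed set of all
$\lambda=(F_\lambda,\mathsf A,\mathsf B,\eta)$ with $F_\lambda\in\mathcal E$. We
obtain $T_\lambda,\kappa_\lambda,b_\lambda$ such that each $f\in M^*$ eventually
lies in $F_\lambda$ and $T_\lambda(f,\kappa_\lambda f)\to f$ weak-star. The
vectors $c_\lambda=T_\lambda(0,b_\lambda)$ satisfy $\norm{\nu+c_\lambda}\to2$.
Pass to a subnet along which the weak-star limits
\[
 c=\lim_\lambda c_\lambda,\qquad
 \Gamma s=\lim_\lambda T_\lambda(0,\kappa_\lambda s)\quad(s\in\mathcal A)
\]
exist. Then $T_\lambda(f,0)\to f-\Gamma f$, and hence
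$T_\lambda(f,\kappa_\lambda s)\to\Gamma s+f-\Gamma f$. Thus $\Gamma$ satisfies
\eqref{eq:Gamma}, and Lemma~\ref{lem:summand} gives $P^*\Gamma=0$.

Since $P^*$ is an $M$-projection, the formula
\[
 T'_\lambda(f,t)=f-P^*f+P^*T_\lambda(f,tb_\lambda)
\]
defines contractions $F_\lambda\oplus_\infty\K\to M^*$. They converge pointwise
weak-star to $(f,t)\mapsto f+tP^*c$. Hence $\norm{f+P^*c}\le1$ for all
$f\in B_{M^*}$, which forces $P^*c=0$. So $T'_\lambda(f,t)\to f$.

The restrictions of $\nu+c_\lambda$ to $L$ have norm at most
$1+\norm{\nu|_L}<2$. Therefore there are $m_\lambda\in B_{M_0}$ with
$\ip{\nu+c_\lambda}{m_\lambda}\to2$. Eventually $m_\lambda\in S(\nu,\delta)$, and
$\ip{T'_\lambda(0,1)}{m_\lambda}=\ip{c_\lambda}{m_\lambda}\to1$. This completes
Step~1.

\emph{Step 2. The general case.}
Let $S=S(\nu,\delta)$ contain no exposed atom, and let $\psi\in L_\infty(\mu)$
represent $\nu|_L$. Suppose that $\{|\psi|>1-\delta\}$ contains disjoint sets
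$D_1,D_2,\dots$ of finite positive measure. Let $P_j$ be the $L$-projection of
$M$ onto $L_1(D_j)$, and put $\psi_j=\mathbf 1_{D_j}\psi/|\psi|$, extended by
zero on $M_0$. The contractions
\[
 T_j(f,t)=f-P_j^*f+t\psi_j
\]
converge pointwise weak-star to $(f,t)\mapsto f$, since $\norm{P_jm}\to0$ for
every $m$. The points $m_j=\overline{\psi_j}/\mu(D_j)$ lie in $S$, and
$\ip{\psi_j}{m_j}=1$. So $S$ is $M^*$-diffuse.

Otherwise $\{|\psi|>1-\delta\}$ is, up to a null set, a union of $l\ge0$ atoms of
$\mu$. Thus
\[
 M=\ell_1^l\oplus_1L'\oplus_1M_0,\qquad\norm{\nu|_{L'}}\le1-\delta.
\]
Choose the basis $a_1,\dots,a_l$ of $\ell_1^l$ so that all $\ip\nu{a_i}$ are
positive.

We claim that $\norm{\nu|_{M_0}}=1$. If not, we may assume $\ip\nu{a_1}=1$.
Choose $\nu_1\in N$ with $\ip{\nu_1}{a_1}=1$ and $\ip{\nu_1}{a_i}=0$ for $i>1$.
For small $\eta>0$, the functional $\nu+\eta\nu_1$ takes the value $1+\eta$ at
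$a_1$ and has norm at most one on the complementary $L$-summand. It therefore
strongly exposes the atom $a_1\in S$, contrary to our assumption.

Choose $m\in S_{M_0}$ with $\re\ip\nu m>1-\delta/8$. The subspace $\ell_1^l$ is
$\sigma(M,N)$-closed and has distance one from $m$. So there is $\nu_1\in B_N$
which vanishes on $\ell_1^l$ and satisfies $\re\ip{\nu_1}m>1/2$. For
$\nu'=\nu+\frac\delta4\nu_1$ we get
\[
 \norm{\nu'|_L}\le1<\re\ip{\nu'}m\le\norm{\nu'}.
\]
Hence Step~1, with $\nu'/\norm{\nu'}$ in place of $\nu$, applies to the slice
$\{m'\in B_M:\re\ip{\nu'}{m'}>1\}$. This slice is contained in $S$, so $S$ is
$F$-diffuse for all $F\in\mathcal E$.
\end{proof}

\section{Sufficiency of the slice condition}

\begin{proposition}\label{prop:sufficient}
Let $X$ be a nonzero Banach space. Then $Z\ta X$ is a Daugavet space in each of
the following cases.
\begin{enumerate}
\item Every slice of $B_M$ is diffuse.
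\item Every slice of $B_M$ is locally diffuse, and $X$ is finite-dimensional.
\item Every slice of $B_M$ is diffuse or contains an atom, and $X$ is a Daugavet
space.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u,w\in N_{Z\ta X}$ with $\norm w\le1=\norm u$, and let $0<\eta<1$. By
Theorem~\ref{thm:criterion}, it suffices to find a net $(w_\lambda)$ in the unit
ball which satisfies $\norm{u+w_\lambda}>2-2\eta$ and converges to $w$, weakly if
$\alpha=\eps$ and weak-star if $\alpha=\pi$.

For $\alpha=\eps$ we make two reductions. First, by density, we may assume that
$w$ has finite rank. Second, we may take the $w_\lambda$ in
$Z^{**}\otimes_\eps X$, with convergence tested on the functionals
$\Phi\in(Z\te X)^*$, which act by
\begin{equation}\label{eq:action}
 \Phi(z^{**}\otimes x)=\ip{z^{**}}{\Phi(\cdot\otimes x)}.
\end{equation}
Indeed, each such $w_\lambda$ lies in $Z^{**}\otimes_\eps X_0=L(X_0^*,Z^{**})$
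for a finite-dimensional $X_0\subset X$. By local reflexivity it is a weak-star
limit of elements of $B_{Z\otimes_\eps X_0}$. These eventually satisfy the same
strict norm inequality.

Regard $u$ and $w$ as operators $M_X\to N$. Choose $y\in S_{M_X}$ with
$\norm{uy}>1-\eta$, and consider the slice
\[
 S=\{m\in B_M:\re\ip{uy}m>1-\eta\}.
\]

Suppose first that $S$ is $F$-diffuse, where $F$ is the range of $w$. This covers
(1), (2), and the first alternative in (3). Let $T_\lambda$ and $m_\lambda$ be as
in the definition. Choose $v\in B_{N_X}$ with $\re\ip vy>1-\eta$, and put
\[
 w_\lambda y'=T_\lambda\bigl(wy',\ip v{y'}\bigr)\qquad(y'\in M_X).
\]
Then $\norm{w_\lambda}\le1$, and $w_\lambda y'\to wy'$ weak-star for each $y'$.
For $\alpha=\pi$ this is the required convergence. For $\alpha=\eps$ it implies
the required convergence, because all $w_\lambda$ lie in $Z^{**}\otimes X_0$ for
one finite-dimensional $X_0$. The functional $\ip{T_\lambda(\cdot)}{m_\lambda}$
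has norm at most one on $F\oplus_\infty\K$, so
\[
 |\ip{T_\lambda(wy,0)}{m_\lambda}|\le1-|\ip{T_\lambda(0,1)}{m_\lambda}|\to0.
\]
Thus $\ip{w_\lambda y}{m_\lambda}\to\ip vy$, and eventually
$\re\ip{(u+w_\lambda)y}{m_\lambda}>2-2\eta$.

Suppose now that $X$ is a Daugavet space and that $S$ contains an atom $a$. Then
$M^*=a^\perp\oplus_\infty\K\phi$ for some $\phi$ with $\norm\phi=\ip\phi a=1$.
Define $v_0,v_1\in B_{N_X}$ by $\ip{v_0}{y'}=\ip{wy'}a$ and
$\ip{v_1}{y'}=\ip{uy'}a$. Since $\norm{v_1}>1-\eta$,
Theorem~\ref{thm:criterion} gives a net $(v_\lambda)$ in $B_{N_X}$ which
converges to $v_0$ in $\sigma(N_X,M_X)$ and satisfies
$\norm{v_1+v_\lambda}>2-2\eta$. Put
\[
 w_\lambda=w+\phi\otimes(v_\lambda-v_0).
\]
The two components of $w_\lambda y'$ in $a^\perp\oplus_\infty\K\phi$ are
$wy'-\ip{wy'}a\phi$ and $\ip{v_\lambda}{y'}\phi$. Hence $\norm{w_\lambda}\le1$.
Evaluation at $a$ gives $\norm{u+w_\lambda}\ge\norm{v_1+v_\lambda}>2-2\eta$.
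Finally $w_\lambda\to w$ in the required sense; for $\alpha=\eps$ note that
\eqref{eq:action} is weakly continuous in $x$.
\end{proof}

\section{The characterization and its consequences}

\begin{proof}[Proof of Theorems~\ref{thm:char} and~\ref{thm:same}]
Proposition~\ref{prop:sufficient}(3) gives (b)$\Rightarrow$(a), and
(a)$\Rightarrow$(c) is trivial. Under (c), all finite-dimensional subspaces of
$M^*$ are admissible. Under (a) with $\alpha=\pi$, so is $M^*$ itself.
Proposition~\ref{prop:necessary} therefore yields two statements.
\begin{enumerate}
\item[(A)] Under (a), every slice without an exposed atom is diffuse.
\item[(C)] Under (c), every slice without an exposed atom is locally diffuse.
\end{enumerate}
These prove (a)$\Rightarrow$(b), and also (c)$\Rightarrow$(b) when $\alpha=\eps$.

Let $\alpha=\pi$ and let $Z$ have the metric approximation property. Then a
locally diffuse slice is diffuse. Indeed, given finitely many $f\in Z^*$ and
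$m\in Z$, choose a finite-rank contraction $R$ on $Z$ that almost fixes these
$m$. Take $T_\lambda$ for the subspace $R^*Z^*$, and use the contractions
$(f,t)\mapsto T_\lambda(R^*f,t)$. So (c)$\Rightarrow$(b) holds in this case too.

If $Z$ is a Daugavet space, then all slices of $B_M$ have diameter two, and there
is no exposed atom. By (A), condition (a) then makes every slice diffuse. By
Proposition~\ref{prop:sufficient}(1), this makes $Z\ta E$ a Daugavet space for
every $E\ne\{0\}$. Conversely, the last property implies both (a) and, with
$E=\K$, that $Z$ is a Daugavet space. This proves Theorem~\ref{thm:same} and the
last assertion of Theorem~\ref{thm:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}(2) and (3)]
(2) Let $Z$ be infinite-dimensional and let $Z\ta U$ be a Daugavet space. We
claim that for each $n$ there is a contraction $R:\ell_\infty^n\to M^*$ with
$\norm{Re_i}>1/2$ for all $i$.

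If some slice is locally diffuse, argue by induction. Given $R$, take $T_\lambda$
for the range of $R$. By weak-star lower semicontinuity of the norm, the map
$(x,t)\mapsto T_\lambda(Rx,t)$ serves for $n+1$ when $\lambda$ is large. If no
slice is locally diffuse, then by (C) every slice contains an atom. The atoms
then norm the infinite-dimensional space $N$, so infinitely many of them are
pairwise nonproportional. Any $n$ of these span an $L$-summand isometric to
$\ell_1^n$, whence $M^*$ contains $\ell_\infty^n$. The claim follows.

Thus $M^*$ does not have finite cotype. Here $M^*=Z^*$ if $\alpha=\pi$. If
$\alpha=\eps$, then $M^*=Z^{**}$, which has the same cotype as $Z$. The examples
follow because $L_1[0,1]$ and $C[0,1]^*$ have cotype two.

(3) The square fails the Daugavet property by (1). Suppose that a power
$Z=Z'\ta U$ fails it. Every slice of $B_M$ contains an elementary tensor
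$m'\otimes m$ of unit vectors. It then contains $m'\otimes S'$ for a slice $S'$
of $B_{M_U}$, so it has diameter two. Hence $M$ has no exposed atom. If $Z\ta U$
were a Daugavet space, every slice would be locally diffuse by (C). Then
Proposition~\ref{prop:sufficient}(2), with $X=\K$, would make $Z$ a Daugavet
space. This contradiction completes the induction.
\end{proof}

In the projective case the atoms can be split off.

\begin{corollary}
The space $Z\tp X$ is a Daugavet space for every Daugavet space $X$ if and only
if $Z=\ell_1(\Delta)\oplus_1Z_0$ for some set $\Delta$, where either $Z_0=\{0\}$
or $Z_0\tp E$ is a Daugavet space for every nonzero Banach space $E$.
\end{corollary}

\begin{proof}
For any such decomposition we have
$Z\tp X=\ell_1(\Delta,X)\oplus_1(Z_0\tp X)$, so the condition is sufficient.
Conversely, the atoms of $Z$ span an $L$-summand $\ell_1(\Delta)$ whose
complement $Z_0$ has no atoms. If $Z_0\ne\{0\}$, then $Z_0$ inherits (a) from
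$Z$. By Theorem~\ref{thm:char}, all slices of $B_{Z_0}$ are diffuse, and the
conclusion follows.
\end{proof}

\begin{remark}\label{rem:MAP}
Let $\widetilde U$ be the $c_0$-sum of the spaces $Y(F)$ over all isometry types
of separable spaces $F$. For every $Z$, condition (a) with $\alpha=\pi$ holds as
soon as $Z\tp\widetilde U$ is a Daugavet space.

Indeed, as in (U2), $\widetilde U$ is $\pi$-represented over every separable
space. So the proofs of Lemma~\ref{lem:test} and
Proposition~\ref{prop:necessary} show that a slice $S$ without atoms is
$F$-diffuse for all separable $F\subset Z^*$. By \cite{SimsYost}, each finite
subset of $Z^*$ lies in a separable subspace $F$ admitting a contraction
$Z^*\to F^{**}$ that fixes $F$. Using this map, second adjoints and the
projection $Z^{***}\to Z^*$, every contraction $F\oplus_\infty\K\to Z^*$ extends
to a contraction on $Z^*\oplus_\infty\K$. Hence $S$ is diffuse.
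\end{remark}

\begin{thebibliography}{99}

\bibitem{Dean}
D.~W. Dean, \emph{The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of
local reflexivity}, Proc. Amer. Math. Soc. \textbf{40} (1973), 146--148.

\bibitem{Hamad}
S.~Hamad, \emph{Tensor products and the isomorphic theory of Daugavet spaces},
preprint, arXiv:2611.02060, 2026.

\bibitem{HWW}
P.~Harmand, D.~Werner and W.~Werner, \emph{$M$-Ideals in Banach Spaces and Banach
Algebras}, Lecture Notes in Math. 1547, Springer, Berlin, 1993.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KKW}
V.~Kadets, N.~Kalton and D.~Werner, \emph{Remarks on rich subspaces of Banach
spaces}, Studia Math. \textbf{159} (2003), 195--206.

\bibitem{KSSW}
V.~M. Kadets, R.~V. Shvidkoy, G.~G. Sirotkin and D.~Werner, \emph{Banach spaces
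with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000),
855--873.

\bibitem{Lacey}
H.~E. Lacey, \emph{The Isometric Theory of Classical Banach Spaces}, Springer,
Berlin, 1974.

\bibitem{LLR}
J.~Langemets, V.~Lima and A.~Rueda Zoca, \emph{Octahedral norms in tensor
products of Banach spaces}, Q. J. Math. \textbf{68} (2017), 1247--1260.

\bibitem{MRZ}
M.~Mart\'in and A.~Rueda Zoca, \emph{Daugavet property in projective symmetric
tensor products of Banach spaces}, Banach J. Math. Anal. \textbf{16} (2022),
article~35.

\bibitem{RZoct}
A.~Rueda Zoca, \emph{Banach spaces which always produce octahedral spaces of
operators}, arXiv:2207.08717, 2022.

\bibitem{RZ}
A.~Rueda Zoca, \emph{Weak operator Daugavet property and weakly open sets in
tensor product spaces}, Rev. Mat. Complut. \textbf{39} (2026), 149--164.

\bibitem{RTV}
A.~Rueda Zoca, P.~Tradacete and I.~Villanueva, \emph{Daugavet property in tensor
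product spaces}, J. Inst. Math. Jussieu \textbf{20} (2021), 1409--1428.

\bibitem{Ryan}
R.~A. Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer,
London, 2002.

\bibitem{Shvidkoy}
R.~V. Shvidkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct.
Anal. \textbf{176} (2000), 198--212.

\bibitem{SimsYost}
B.~Sims and D.~Yost, \emph{Linear Hahn--Banach extension operators}, Proc.
Edinburgh Math. Soc. \textbf{32} (1989), 53--57.

\bibitem{Werner}
D.~Werner, \emph{Recent progress on the Daugavet property}, Irish Math. Soc.
Bull. \textbf{46} (2001), 77--97.

\end{thebibliography}
\end{document}
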